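# Normal forms for the endpoint map at every horizontal curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agrachev and Boarotto stated a normal form for the endpoint map near a nice singular curve of a rank-two distribution, in a topology stronger than $W^{1,2}$. We prove a normal form at every horizontal curve of every bracket-generating distribution, in the $W^{1,p}$ topology for $1<p<\infty$. After a homeomorphism of the source, the endpoint map is a linear projection. It is also a locally trivial bundle whose fibres are topological Hilbert manifolds. In the stronger topology we give a normal form at every regular singular curve of corank one, allowing conjugate endpoints. It shows that the originally stated formula needs two boundary conditions to be correct.

## 1. Introduction

Let $M$ be a connected smooth $m$-manifold, $\Delta$ a smooth bracket-generating distribution of rank $r$, and $x_0\in M$. Put $I=[0,1]$. Let $\Omega^p$ be the space of horizontal $W^{1,p}$ curves $I\to M$ starting at $x_0$, with the $W^{1,p}$ topology. It is a Banach manifold modelled on $L^p(I,\mathbb R^r)$. The endpoint map is $F(\gamma)=\gamma(1)$, and its critical points are the *singular curves*.

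### Known results

Let $r=2$, let $X_1,X_2$ be a frame, and let $\gamma(t)=e^{tX_1}x_0$ be singular. Describe nearby curves by
$$\dot x=(1+v_1)X_1+v_2X_2 .$$
The *$(\infty,2)$-topology* is that of $(v_1,v_2)\in L^\infty\oplus L^2$. The curve is *regular singular* if it has an abnormal lift in $(\Delta^2)^\perp\setminus(\Delta^3)^\perp$. It is *nice* if, in addition, it has corank one, is strictly singular, and has a non-conjugate endpoint.

Theorem 1 of Agrachev–Boarotto [AB] states that near a nice curve
$$\psi\circ F\circ\mu(v,w)=(\mathrm{He}_0F(v),\,w),\qquad v\in\ker d_0F,\quad w\in\operatorname{Im}d_0F. \tag{1.1}$$
Here $\mathrm{He}_0F$ is the Hessian, $\psi$ is a chart, and $\mu$ is a homeomorphism of $(\infty,2)$-neighbourhoods. Related second-order results concern rigidity and minimality [BH, AS, B]. I know of no normal form covering more degenerate singular curves.

For arbitrary distributions, the best result I know is that $F:\Omega^p\to M$ is a Hurewicz fibration. This is due to Dominy–Rabitz [DR] for $p=1$ and Boarotto–Lerario [BL] for $p<\infty$, following work of Sarychev. It determines the weak homotopy type of the fibres, but not their local structure at singular curves. Singular fibres cannot be avoided: Lerario, Rizzi and Tiberio [LRT] constructed an endpoint map with no regular values (see also [WZ]).

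### New results

The first theorem uses the same kind of coordinate changes as [AB]. It has no hypothesis on the rank or on the curve, and it holds in the natural topology.

**Theorem A.** Let $1<p<\infty$.

(a) For every $\gamma\in\Omega^p$ there are a chart $\psi$ centred at $\gamma(1)$ and a homeomorphism $\mu$ from a neighbourhood of $0$ in $L^p(I,\mathbb R^r)\times\mathbb R^m$ onto a neighbourhood of $\gamma$, such that $\mu(0)=\gamma$ and
$$\psi\circ F\circ\mu(v,w)=w .$$

(b) $F:\Omega^p\to M$ is a locally trivial fibre bundle.

(c) Every fibre is a topological Hilbert manifold, homeomorphic to the ordinary space of based $W^{1,2}$ loops in $M$.

Thus every value of $F$ is topologically regular, even in the example of [LRT].

Part (a) is sharp in two respects. It fails for $p=\infty$: for the Martinet distribution $dz=y^2dx$, curves that are $W^{1,\infty}$-close to $(t,0,0)$ end in $\{z\ge0\}$. Also, $\mu$ cannot be Lipschitz at a singular curve, since a nonzero covector $\lambda$ annihilating $d_\gamma(\psi\circ F)$ would then satisfy $\lambda w=o(|w|)$.

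The second theorem concerns the setting of [AB]. It drops both strict singularity and non-conjugacy. Put $H=H^1(I,\mathbb R)$, and let $L^\infty_0$ be the space of bounded functions of mean zero. We say that $F$ is *equivalent* to a model map if $\psi\circ F\circ\mu$ equals that map, for a chart $\psi$ and an origin-preserving local homeomorphism $\mu$ onto an $(\infty,2)$-neighbourhood of $0$.

**Theorem B.** Let $r=2$ and let $\gamma$ be a regular singular curve of corank one. Let $k$ be the finite index of its Hessian, and $\nu\ge0$ the multiplicity of $\gamma(1)$ as a conjugate point.

(a) There are smooth germs $f,b_0,b_1:(\mathbb R^{m-1}\times\mathbb R^\nu,0)\to(\mathbb R,0)$, with $df(0)=0$ and $f(0,\theta)=O(|\theta|^3)$, such that $F$ is equivalent to
$$(\zeta,a,\theta,\eta,\xi)\longmapsto\Big(f(a,\theta)-|\eta|^2+\int_0^1\xi^2,\ a\Big)$$
on the submanifold
$$\{\xi(0)=b_0(a,\theta),\ \xi(1)=b_1(a,\theta)\}\subset L_0^\infty\times\mathbb R^{m-1}\times\mathbb R^\nu\times\mathbb R^k\times H .$$

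(b) Let $\nu=0$. If $\dim\Delta^2_{x_0}=3$, then $F$ is equivalent to
$$(\zeta,a',\eta,\xi)\longmapsto\Big(\int_0^1\xi^2-|\eta|^2,\ \xi(0),\ \xi(1),\ a'\Big),\qquad a'\in\mathbb R^{m-3},\ \xi\in H.$$
If $\dim\Delta^2_{x_0}=2$, then $F$ is equivalent to
$$(\zeta,a',\eta,\xi)\longmapsto\Big(\int_0^1\xi^2-|\eta|^2,\ \xi(1),\ a'\Big),\qquad a'\in\mathbb R^{m-2},\ \xi\in H,\ \xi(0)=0.$$

In all cases $\zeta$ only reparametrizes the curve, and $\mu|_{\zeta=0}$ is a local $C^\infty$ diffeomorphism onto the controls with constant $v_1$.

So at a nice curve $F$ is equivalent to a linear map plus a quadratic form, as [AB] assert. However, the boundary values of $\xi$ couple the two parts, and this coupling cannot be removed.

**Corollary C.** Formula (1.1) fails at every nice curve.

One case can be checked directly. On a short characteristic arc of an Engel manifold we have $\mathrm{He}_0F\ge0$. Formula (1.1) would make every $\mu(0,w)$ a local minimum of the first component of $\psi\circ F$, hence a singular curve. Singular curves from $x_0$ would then reach a hypersurface. But they all lie in the one-dimensional characteristic leaf through $x_0$.

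The proof in [AB] changes variables in a completion of the control space, and these changes need not preserve the boundary conditions satisfied by actual controls. Corollary C refers to the 2018 arXiv text; I have not checked the wording of the theorem in the journal version.

### Methods and credit

Theorem A is proved by writing each control as a free control plus a feedback that steers to the endpoint. The Euclidean prototype is the Brownian bridge equation $\dot x=(y-x)/(1-t)+v$. Iterated steering is familiar from stabilization theory, for example [MS]. The back-and-forth loops in Lemma 1 are as in Coron's return method.

Theorem B uses reparametrization, Goh's transformation and Moser's path method, as in [AB]. It also uses gradients for a weak inner product, as in [GM]. The new step is Lemma 4, which preserves the boundary conditions.

## 2. A steering law with linear cost

Fix $y_0\in M$ and a metric on $\Delta$. Let $X_1,\dots,X_r$ be an orthonormal frame near $y_0$. Let $d$ be the sub-Riemannian distance and $B(z,\delta)$ its balls. By Chow's theorem, $d$ induces the manifold topology.

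Put $P=L^p(I,\mathbb R^r)$. Let $E_x(u)$ be the endpoint of the trajectory of $\sum u_iX_i$ starting at $x$. This trajectory has length at most $\|u\|$. Write $\mathbb B_\epsilon$ for the Euclidean ball of radius $\epsilon$ about $0\in\mathbb R^m$.

We use the scaling theorem of Nagel, Stein and Wainger [NSW], in the form given in [SS, §7.1] and [St, §3.3].

**Scaling theorem.** There are a compact neighbourhood $K$ of $y_0$ and $\delta_0>0$ with the following property. For $z\in K$ and $0<\delta\le\delta_0$ there is a diffeomorphism $\Phi_{z,\delta}$ from $\mathbb B_1$ onto an open set, with $\Phi_{z,\delta}(0)=z$, such that the fields $Y_i=\Phi_{z,\delta}^*(\delta X_i)$ satisfy, uniformly in $(z,\delta)$:

* they are bounded in every $C^l$ norm;
* some $m$ of their iterated brackets, of bounded length, have determinant at $0$ bounded away from zero.

Let $\mathcal Y$ be this family of systems $Y=(Y_i)$, and let $E^Y$ be their endpoint maps. The control $u$ for $Y$ corresponds to the control $\delta u$ for $X$. Fix $\theta_0\in(0,1]$ such that all $Y$-trajectories from $\mathbb B_{1/4}$ with $\|u\|\le\theta_0$ stay in $\mathbb B_{1/2}$.

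**Lemma 1.** For each $\theta\in(0,\theta_0]$ there is $\epsilon\in(0,1/4)$ such that every $Y\in\mathcal Y$ admits a continuous map $\sigma:\mathbb B_\epsilon\times\mathbb B_\epsilon\to P$ with $\|\sigma\|\le\theta$ and
$$E^Y_x(\sigma(x,y))=y,\qquad E^Y_y(\rho\,\sigma(y,y))=y\quad(0\le\rho\le1). \tag{2.1}$$

*Proof.* The closure of $\mathcal Y$ in $C^\infty(\overline{\mathbb B}_{3/4})$ is compact, and its elements are bracket-generating at $0$. So it suffices to treat $Y$ near one element $Y^0$ of the closure.

The usual proof of Chow's theorem [ABB, Ch. 3] gives arbitrarily small controls at which $E_0^{Y^0}$ is a submersion. Let $w$ be such a control followed by its reverse, both at double speed, with $\|w\|<\theta/2$. Then $E_0^{Y^0}$ is a submersion at $w$. Moreover $E_x^Y(\rho w)=x$ for all $Y,x,\rho$ under consideration.

Choose an $m$-dimensional subspace of $P$ on which $d_wE^{Y^0}_0$ is invertible. The implicit function theorem gives a unique small solution $h(Y,x,y)$ of $E^Y_x(w+h)=y$ in this subspace. It is continuous near $(Y^0,0,0)$, and uniqueness gives $h(Y,y,y)=0$. Take $\sigma=w+h$. ∎

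It follows that there are constants $A\ge1$ and $\delta_1>0$ with two properties.

**(S1)** For $z\in K$ and $0<\delta\le\delta_1$ there is a continuous map $\sigma_{z,\delta}:B(z,\delta)^2\to P$ that satisfies (2.1) for $E$, with $\|\sigma_{z,\delta}\|\le A\delta$.

**(S2)** For each $\theta>0$ there is $\epsilon'>0$ such that, if $y\in K$, $E_x(u)=y$, $\|u\|\le\delta\le\delta_1$ and $\|v\|\le\epsilon'\delta$, then $d(E_x(u+v),y)\le\theta\delta$.

For (S1), take the $\epsilon$ that Lemma 1 gives for $\theta_0$. The $Y_i$ are uniformly bounded, so for large $A\ge2/\theta_0$ we have $B(z,2\delta)\subset\Phi_{z,A\delta}(\mathbb B_\epsilon)$. Apply the lemma in this chart, with $\delta_1=\delta_0/A$.

For (S2), work in the chart $\Phi_{y,A\delta}$. By Gronwall's inequality the perturbed endpoint has Euclidean norm $O(\epsilon')$, uniformly. Now apply Lemma 1 with $\min(\theta_0,\theta/A)$.

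**Proposition 2.** There are an open neighbourhood $W$ of $y_0$, constants $C\ge1$ and $\epsilon_0>0$, and a continuous map $c:W\times W\to P$ such that, whenever $\|v\|\le\epsilon_0$,
$$\|c(x,y)\|\le C\,d(x,y),\qquad d\big(E_x(c(x,y)+v),y\big)\le\tfrac14d(x,y)+C\|v\|. \tag{2.2}$$

*Proof.* Take $W\subset K$ so small that all scales below are at most $\delta_1$. Let $D=\{(x,y)\in W^2:x\ne y\}$. To $(x',y')\in D$, with $\delta'=d(x',y')$, attach the neighbourhood
$$\{d(x,x')<\delta'/4,\ d(y,y')<\delta'/4\}.$$
On it, $\delta'/2<d(x,y)<3\delta'/2$.

Since $D$ is a $2m$-manifold, this cover has an open refinement consisting of $2m+1$ families of pairwise disjoint sets. Let $O_0,\dots,O_{2m}$ be the unions of these families. Choose continuous functions $\rho_j:D\to[0,1]$, supported in $O_j$, with $\max_j\rho_j=1$.

Put $a_j=(1+4A)^j$ and $q_0(x,y)=x$. Suppose that $q_j:D\to M$ is continuous and $d(q_j,y)\le a_jd(x,y)$. On a member of the $j$-th family, lying in the neighbourhood attached to $(x',y')$, both $q_j$ and $y$ belong to $B(y',2a_j\delta')$. There set
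$$c_j=\rho_j\,\sigma_{y',2a_j\delta'}(q_j,y).$$
Set $c_j=0$ outside $O_j$, and $q_{j+1}=E_{q_j}(c_j)$. These maps are continuous and $\|c_j\|\le4Aa_jd(x,y)$. Hence $d(q_{j+1},y)\le a_{j+1}d(x,y)$, and the induction continues.

If $\rho_j=1$, then $q_{j+1}=y$. By (2.1), all later $q_i$ also equal $y$. So the concatenation $c$ of $c_0,\dots,c_{2m}$, at speed $2m+1$, satisfies $E_x(c)=y$ and $\|c\|\le C_1d(x,y)$. It extends continuously by zero to the diagonal.

Apply (S2) with $\delta=C_1d(x,y)$ and $\theta=1/(4C_1)$. This proves the second inequality when $\|v\|\le\epsilon'C_1d(x,y)$. Otherwise its left side is at most $d(x,y)+\|c\|+\|v\|\le C\|v\|$, for a suitable $C$. ∎

## 3. The linear normal form

Put $t_n=1-2^{-n}$ and $\Lambda=2^{1-1/p}$, so that $1<\Lambda<2$. Let $\ell^p_\Lambda$ be the space of sequences $(s_j)$ with $(\Lambda^js_j)\in\ell^p$. By Young's inequality, the operators
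$$(s_j)\mapsto\Big(\sum_{i\ge j}s_i\Big)_j,\qquad (s_j)\mapsto\Big(\sum_{i<j}4^{i-j}s_i\Big)_j \tag{3.1}$$
are bounded on $\ell^p_\Lambda$. The first bound uses $p>1$.

Let $\mathcal S_n$ be the Banach space of sequences $(u_j)_{j\ge n}$ in $P$ with $(\|u_j\|)\in\ell^p_\Lambda$. Since $p<\infty$, we have the following criterion.

**(D)** A map into $\mathcal S_n$ is continuous if each component is continuous and the norms of the components are dominated by a continuous map into $\ell^p_\Lambda$.

Indeed, the tails are then uniformly small near each point.

For $n\ge1$ let $\mathcal O_n\subset\Omega^p$ be the open set of curves with $\gamma([t_n,1])\subset W$. Let $u$ be the control of such a curve on $[t_n,1]$. For $j\ge n$ put
$$y=\gamma(1),\qquad x_j=\gamma(t_j),\qquad u_j(s)=2^{-j-1}u(t_j+2^{-j-1}s),\qquad v_j=u_j-c(x_j,y).$$
We call $\gamma|_{[t_j,t_{j+1}]}$ the *$j$-th piece*. The map $u\mapsto(u_j)$ is an isomorphism $L^p([t_n,1],\mathbb R^r)\to\mathcal S_n$. Let $\Omega^p_n$ be the space of horizontal $W^{1,p}$ curves on $[0,t_n]$ starting at $x_0$.

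**Proposition 3.** The map
$$\Psi_n:\mathcal O_n\to\Omega_n^p\times\mathcal S_n\times W,\qquad \gamma\mapsto\big(\gamma|_{[0,t_n]},\,(v_j)_{j\ge n},\,\gamma(1)\big)$$
is a homeomorphism onto an open set.

*Proof.* We have $d(x_j,y)\le\sum_{i\ge j}\|u_i\|$. Hence
$$\|v_j\|\le\|u_j\|+C\sum_{i\ge j}\|u_i\|.$$
By (3.1) and (D), $\Psi_n$ is well defined and continuous. It is injective, because $\gamma$ is recovered by the recursion
$$u_j=c(x_j,y)+v_j,\qquad x_{j+1}=E_{x_j}(u_j). \tag{3.2}$$

Fix $\bar\gamma\in\mathcal O_n$, with endpoint $\bar y$. We show that (3.2) defines a continuous inverse on a full neighbourhood of $\Psi_n(\bar\gamma)$. Choose $0<\kappa<\epsilon_0$ such that $\overline B(\bar y,4C\kappa)$ is a compact subset of $W$. Then choose $N\ge n$ such that $\bar\gamma$ satisfies
$$d(x_N,y)<\kappa,\qquad \sup_{j\ge N}\|v_j\|<\kappa/(2C).$$

For data near $\Psi_n(\bar\gamma)$, the pieces with $n\le j<N$ are defined, lie in $W$, and depend continuously on the data. The two inequalities persist, and $d(y,\bar y)<\kappa$.

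By (2.2) and induction, for all $j\ge N$ we have $d(x_j,y)<\kappa$, and the $j$-th piece stays within $3C\kappa$ of $y$. So the recursion is defined for all $j$ and stays in $W$. Iterating (2.2) gives
$$d(x_j,y)\le4^{N-j}d(x_N,y)+4C\sum_{N\le i<j}4^{i-j}\|v_i\|. \tag{3.3}$$
Thus $x_j\to y$. Also $\|u_j\|\le Cd(x_j,y)+\|v_j\|$. By (3.1) and (D), the sequence $(u_j)$ lies in $\mathcal S_n$ and depends continuously on the data.

The resulting curve therefore lies in $\mathcal O_n$, ends at $y$, and depends continuously on the data. Its image under $\Psi_n$ is the given data. ∎

**Proof of Theorem A(a).** Take $y_0=\gamma(1)$, and choose $n$ with $\gamma\in\mathcal O_n$. The manifold $\Omega^p_n\times\mathcal S_n$ is modelled on $L^p(I,\mathbb R^r)$, and $F\circ\Psi_n^{-1}$ is the projection to $W$. Restrict $\Psi_n^{-1}$ to a product neighbourhood of $\Psi_n(\gamma)$ and take centred charts. ∎

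## 4. Local triviality

No single $n$ works for a whole fibre. We therefore switch the feedback on at a time that depends continuously on the curve and does not change when the endpoint is moved.

**Step 1: a cut-off.** Choose $0<R\le\epsilon_0$ such that $Q=\overline B(y_0,5CR)$ is a compact subset of $W$. Put $e(x,y)=c(x,y)-c(x,y_0)$. Choose an open neighbourhood $V$ of $y_0$ such that
$$d(y,y_0)\le R/10,\qquad \|e(x,y)\|\le R/(40C)\qquad(x\in Q,\ y\in V).$$
Let $\chi(s)=\min(1,\max(0,s))$. For $x\in W$, $y\in V$, $u\in P$ and $b\in[0,1]$ define
$$L_y(x,u)=d(x,y)+4C\|u-c(x,y)\|,$$
$$\alpha(x,u)=\chi\big(2-L_{y_0}(x,u)/R\big),\qquad h_{x,y,b}(u)=u+b\,\alpha(x,u)\,e(x,y).$$

For $x\notin Q$ we have $\alpha=0$. Hence $h_{x,y,b}-\mathrm{Id}$ is always $\frac1{10}$-Lipschitz in $u$. So $h_{x,y,b}$ is a homeomorphism of $P$, and its inverse is jointly continuous in all variables. For $x\in Q$,
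$$\big|L_y(x,h_{x,y,b}(u))-L_{y_0}(x,u)\big|\le R/5. \tag{4.1}$$

We also need a trapping property.

**(T)** Let $y\in V$. Suppose that $L_y(x_n,u_n)\le11R/5$ and $\|v_j\|\le R/(40C)$ for all $j>n$. Then the pieces $j\ge n$ produced by (3.2) lie in $Q$, and $L_y(x_j,u_j)\le13R/20$ for $j>n$.

This follows by induction from (2.2). Indeed, $d(x_{j+1},y)\le\frac14L_y(x_j,u_j)$, and the $j$-th piece stays within $2CL_y(x_j,u_j)$ of $y$.

**Step 2: switching weights.** Fix $0<\kappa_1<\kappa_2<\dots<R/(40C)$. For $\gamma\in\mathcal O_n$ with endpoint $y\in V$ put
$$b_n=\chi\Big(\frac{\kappa_{n+1}-\sup_{j>n}\|v_j\|}{\kappa_{n+1}-\kappa_n}\Big),\qquad \tilde u_n=h^{-1}_{x_n,y,b_n}(u_n),\qquad \rho_n(\gamma)=b_n\,\alpha(x_n,\tilde u_n).$$
For $\gamma\in F^{-1}(V)\setminus\mathcal O_n$ put $\rho_n(\gamma)=0$.

Suppose $\rho_n>0$. Then $L_{y_0}(x_n,\tilde u_n)<2R$ and $\sup_{j>n}\|v_j\|<\kappa_{n+1}$. So $b_{n+1}=1$, and (T) applies by (4.1). Using (4.1) again gives $L_{y_0}(x_{n+1},\tilde u_{n+1})\le17R/20$. Therefore
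$$\rho_n>0\ \Longrightarrow\ \rho_{n+1}=1\ \text{ and }\ \gamma([t_n,1])\subset Q. \tag{4.2}$$

The condition $\gamma([t_n,1])\subset Q$ defines a closed subset of $\Omega^p$ contained in $\mathcal O_n$. Hence $\rho_n$ is continuous on all of $F^{-1}(V)$.

For each curve, $x_n\to y$ and $v_n\to0$, so $\rho_n=1$ for large $n$. By continuity and (4.2), this holds locally uniformly in $\gamma$.

**Step 3: moving the endpoint.** Let $\gamma$ end at $y\in V$, and let $y'\in V$. We define a curve $\gamma'=T(\gamma,y')$, whose data carry primes. Let $n$ be the first index with $\rho_n(\gamma)>0$. Put $\gamma'=\gamma$ on $[0,t_n]$, and then put recursively
$$u'_j=u_j+\rho_j(\gamma)\big(c(x'_j,y')-c(x_j,y)\big),\qquad j\ge n. \tag{4.3}$$
Equivalently,
$$u_n'=h_{x_n,y',b_n}(\tilde u_n),\qquad v'_j=v_j\quad(j>n). \tag{4.4}$$
By (4.1), property (T) applies with $y'$, so the recursion stays in $Q$. By (3.3), $\gamma'$ belongs to $\Omega^p$ and ends at $y'$.

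We check that $T$ is continuous near a given curve $\bar\gamma$. There is $N$ such that $\rho_j=1$ for all $j\ge N$ and all nearby curves. Consider $j<N$.

* If $\bar\gamma\notin\mathcal O_j$, then $\rho_j$ vanishes nearby, and the $j$-th piece is unchanged.
* If $\bar\gamma\in\mathcal O_j$, then the formula in (4.3) holds for all nearby curves, including those with $\rho_j=0$.

So $\gamma'|_{[0,t_N]}$ depends continuously on $(\gamma,y')$. Since $v_j'=v_j$ for $j\ge N$, Proposition 3 gives continuity of $\gamma'$.

**Step 4: the weights are invariant.** We claim that $\rho_j':=\rho_j(\gamma')$ equals $\rho_j$ for all $j$. By (4.4), $b_n'=b_n$ and $\tilde u_n'=\tilde u_n$. Hence $\rho_n'=\rho_n>0$, and $\rho'_j=1=\rho_j$ for $j>n$. By (4.2), it remains to exclude $\rho'_{n-1}>0$ when $n\ge2$.

Suppose $\rho'_{n-1}>0$. Then $\rho_n=\rho_n'=1$, so $v_n'=v_n$. The two curves have the same $(n-1)$-st piece. Thus both lie in $\mathcal O_{n-1}$, and $b'_{n-1}=b_{n-1}=:b$.

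Since $\rho_{n-1}=0$, we have $\tilde u_{n-1}=u_{n-1}$ and $b\,\alpha(x_{n-1},u_{n-1})=0$. So $h_{x_{n-1},y',b}$ also fixes $u_{n-1}$. This gives $\rho'_{n-1}=0$, a contradiction.

**Proof of Theorem A(b).** By Step 4, formula (4.3) is symmetric in $\gamma$ and $\gamma'$. Hence $T(T(\gamma,y'),y)=\gamma$. So
$$T:F^{-1}(y_0)\times V\to F^{-1}(V)$$
is a homeomorphism over $V$, with inverse $\gamma\mapsto(T(\gamma,y_0),F(\gamma))$. ∎

**Proof of Theorem A(c).** By (a), each fibre is a separable metrizable manifold modelled on $L^p$. The Mazur map $u\mapsto|u|^{p/2-1}u$ is a homeomorphism $L^p\to L^2$, so the fibre is a Hilbert manifold. In particular it has the homotopy type of a CW complex.

By [BL], each fibre has the weak homotopy type of the loop space of $M$. It is therefore homotopy equivalent to the Hilbert manifold of based $W^{1,2}$ loops. Homotopy equivalent separable metrizable $\ell^2$-manifolds are homeomorphic [HS]. ∎

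## 5. Proof of Theorem B(a)

From here on, the notation is independent of Sections 2–4.

### 5.1 Operators and boundary values

On a space $B=\mathbb R^d\oplus H$, let $\langle\cdot,\cdot\rangle$ be the sum of the Euclidean and $L^2$ products, and call its norm $|\cdot|$ the *weak norm*. Adjoints and gradients refer to this product. Boundedness, compactness and smoothness refer to the $\mathbb R^d\oplus H^1$ norm.

For $i=0,1$, let $\delta_i$ be evaluation of the $H$-component at $t=i$. The subspace $B_0=\ker\delta_0\cap\ker\delta_1$ is dense for the weak norm. So a functional $\langle r,\cdot\rangle$ is determined by its restriction to $B_0$, and $\delta_i$ is not of this form.

Call a smooth family $S$ of operators between such spaces *admissible* if it has a smooth family of bounded adjoints $S^*$, and both families satisfy identities of the form
$$\delta_i\circ S=\alpha_i\delta_i+\langle r_i,\cdot\rangle\qquad(i=0,1), \tag{5.1}$$
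where $\alpha_i\in\mathbb R$ and $r_i\in B$ depend smoothly on the parameters.

The rank-one operators $e\langle r,\cdot\rangle$ are admissible. Sums, products, adjoints and integrals over a parameter preserve admissibility.

If $S$ and $S^*$ are invertible, then $S^{-1}$ is admissible too. Indeed, (5.1) gives
$$\delta_i=\alpha_i\delta_iS^{-1}+\langle (S^*)^{-1}r_i,\cdot\rangle .$$
This forces $\alpha_i\neq0$, and we can solve for $\delta_iS^{-1}$. The same argument applies to $S^*$.

Call a smooth function $g$ *tame* if it has a smooth gradient $\nabla g$ with values in $B$, and the symmetric family $D\nabla g$ is admissible.

**Lemma 4.** For every admissible family $C$ on $B$ there is a smooth family $C'$ with range in $B_0$ such that $\langle C'x,x\rangle=\langle Cx,x\rangle$ for all $x$.

*Proof.* Write $x=(\eta,\xi)$ and
$$\delta_0Cx=\alpha\,\xi(0)+r'\cdot\eta+\int_0^1r\xi .$$
Let $W_0x$ have zero $\mathbb R^d$-component and $H$-component
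$$\alpha(1-t)\big(2\xi(t)-\xi(t/2)\big)+(1-t)\,r'\cdot\eta+\mathbf 1_{t\le1/2}\int_t^{1-t}r\xi .$$
Then $\delta_0W_0=\delta_0C$ and $\delta_1W_0=0$. The $H$-component of $W_0^*x$ is
$$2\alpha\big((1-t)\xi(t)-\mathbf 1_{t\le1/2}(1-2t)\xi(2t)\big)+r(t)\int_0^{\min(t,1-t)}\xi .$$
It vanishes at $t=0$ and $t=1$. Both operators are bounded on $B$ and depend linearly and boundedly on $(\alpha,r',r)$.

Construct $W_1$ from $\delta_1C$ by the reflection $t\mapsto1-t$. Take $C'=C-W_0+W_0^*-W_1+W_1^*$. ∎

### 5.2 Reduction to a tame map

Write
$$1+v_1=(1+\tau)(1+\zeta),\qquad \phi(t)=t+\int_0^t\zeta,\qquad v_2=\dot\phi\;\dot w\circ\phi,$$
with $\tau\in\mathbb R$, $\zeta\in L_0^\infty$, $w\in H$ and $w(0)=0$.

For $\|\zeta\|_\infty\le1/2$, the operators $g\mapsto\dot\phi\,g\circ\phi$ and their inverses are uniformly bounded on $L^2$. The operators depend strongly continuously on $\zeta$, as one checks on continuous $g$. Hence so do their inverses. Thus $v\leftrightarrow(\zeta,\tau,w)$ is a local homeomorphism. By a change of time, $F(v)$ is the endpoint for the control $(1+\tau,\dot w)$, and does not depend on $\zeta$.

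Let $\lambda(t)$ be the abnormal lift of $\gamma$. It annihilates $[X_1,X_2]$ and hence $[X_1,[X_1,X_2]]$. By regularity we may choose its sign so that
$$\ell(t)=\tfrac12\langle\lambda(t),[X_2,[X_2,X_1]]\rangle>0 .$$

Put $Y(\cdot,w)=(e^{wX_2})^*X_1$. For small $\tau,c\in\mathbb R$ and small $w\in H$, with no boundary conditions, define
$$\dot z=(1+\tau)Y(z,w(t)),\qquad z(0)=x_0,\qquad G=e^{cX_2}z(1).$$
The curve $e^{w(t)X_2}z(t)$ is the trajectory of the control $(1+\tau,\dot w)$ starting at $e^{w(0)X_2}x_0$. So $G=F$ when $w(0)=0$ and $w(1)=c$.

Substitute
$$w(t)=ct+\ell(t)^{-1/2}\xi(t),\qquad x=(\tau,c,\xi)\in B:=\mathbb R^2\oplus H .$$
We have reduced $F$ to $G|_{B_0}$.

Take coordinates $y^0,\dots,y^{m-1}$ centred at $\gamma(1)$, with $dy^0=\lambda(1)$ there. Let $g_j=y^j\circ G$.

**Lemma 5.** The functions $g_j$ are tame. The operator $S=\frac12D\nabla g_0(0)$ satisfies $\|Sx-x\|_B\le \mathrm{const}\,|x|$. In particular, $S-\mathrm{Id}$ is compact.

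*Proof.* Embed $M$ in a Euclidean space and extend the fields. Let $P(t)$ be the fundamental matrix of the linearized equation for $z$. Both $z$ and $P$ depend smoothly on $x$, with values in $C^1$.

For any smooth function $g=\chi(c,z(1))$, the $H$-component of the gradient is
$$(1+\tau)\,\ell(t)^{-1/2}\,p(t)\,\partial_wY(z(t),w(t)),\qquad p(t)=\partial_z\chi\;P(1)P(t)^{-1}. \tag{5.2}$$
This is a smooth map into $H$, because superposition operators are smooth on $H^1$. The entries of $P(1)$ also have smooth gradients, since $(z,P)$ solves an equation of the same type.

At $t=i$, expression (5.2) is a smooth function of $\xi(i)$, $\tau$, $c$, $z(1)$ and $P(1)$. Differentiating it gives (5.1) for $D\nabla g$.

For $g_0$ at $x=0$ we have $p\,\partial_w^2Y=2\ell$. So the derivative of (5.2) is $2\xi$ plus smooth multiples of $\tau$, $c$ and the first variations of $z$ and $p$. By the linearized equations, these variations are bounded in $H^1$ by $\mathrm{const}\,|x|$. The $\mathbb R^2$-component of $Sx$ obeys the same bound, since $S$ is symmetric. Compactness follows from Rellich's theorem. ∎

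Put $l_j=dg_j(0)$ and $Q(x)=\langle Sx,x\rangle$. The functional $l_0$ vanishes on $B_0$, hence on $B$. Since the corank is one, there are $e_1,\dots,e_{m-1}\in B_0$ with $l_j(e_j)=1$ and $l_i(e_j)=0$ for $i\ne j$.

### 5.3 Linear coordinates

Let $V=\ker dG(0)$. The subspace $V\cap B_0$ is dense in $V$ for the weak norm: approximate by elements of $B_0$ and correct with the $e_j$.

On the weak completion of $V$, the operator of $Q$ is the identity plus a compact self-adjoint operator with range in $V$. By the spectral theorem,
$$V=V_0\oplus V_-\oplus V_+ .$$
Here $V_0$ is the radical of $Q|_V$, the form is negative definite on $V_-$ and positive definite on $V_+$, and $V_0,V_-$ are finite-dimensional. The space $V_0$ is also the radical on the completion, so $\dim V_0=\nu$ by the definition of multiplicity in [AB]. By density, $\dim V_-=k$.

The space $V_+$ is the common kernel of
$$N=m-1+\nu+k\ge2$$
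independent functionals of the form $\langle r,\cdot\rangle$.

By density we may replace $V_-$ by a negative definite $k$-dimensional subspace of $V\cap B_0$. The sum stays direct, because $Q\ge0$ on $V_0\oplus V_+$.

Next we identify $V_+$ with $H$. The functions $\cos(j\pi t)$, $j\ge0$, form an orthogonal basis of both $L^2$ and $H$. The shift
$$\Sigma\cos(j\pi t)=\cos((j+1)\pi t)$$
is an isomorphism of $H$ onto its mean-zero subspace. Its adjoint is the backward shift, up to a rank-one term. Hence $\Sigma$ is admissible and $\Sigma^*\Sigma-\mathrm{Id}$ has rank one. Also $\delta_0\Sigma=\delta_0$ and $\delta_1\Sigma=-\delta_1$.

Like $V_+$, the space $V'=0\oplus\Sigma^{N-2}H$ is cut out by $N$ independent functionals $\langle r,\cdot\rangle$. Both spaces therefore meet $B_0$ in subspaces of codimension $N$ in $B_0$. So they have a common complement $E\subset B_0$.

Let $\Pi$ be the projection onto $V_+$ along $E$. It is an admissible finite-rank perturbation of the identity, and $\delta_i\Pi=\delta_i$. Thus $J_+=\Pi\Sigma^{N-2}$ is admissible and maps $H$ isomorphically onto $V_+$. Moreover $\delta_iJ_+=\pm\delta_i$, and $J_+^*SJ_+-\mathrm{Id}$ is compact.

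Identify $V_0=\mathbb R^\nu$ and $V_-=\mathbb R^k$. Then
$$J(a,\theta,\eta,\xi)=\sum_ja_je_j+\theta+\eta+J_+\xi$$
is an admissible isomorphism onto $B$. It satisfies $l_jJ=a_j$ for $j\ge1$, and $\delta_iJ=\delta_i\theta\pm\xi(i)$.

### 5.4 Straightening the regular components

Put
$$\Phi(x)=x+\sum_{j\ge1}\big(g_j(x)-l_j(x)\big)e_j .$$
Then $D\Phi(0)=\mathrm{Id}$, $l_j\circ\Phi=g_j$ for $j\ge1$, and $\delta_i\circ\Phi=\delta_i$.

The function $\tilde g=g_0\circ\Phi^{-1}$ is tame. Indeed, it has the smooth gradient given by $\nabla\tilde g\circ\Phi=(D\Phi^*)^{-1}\nabla g_0$. Admissibility of $D\nabla\tilde g$ follows from the chain rule
$$D\nabla g_0=D\Phi^*\,(D\nabla\tilde g\circ\Phi)\,D\Phi+\sum_{j\ge1}\langle\nabla\tilde g\circ\Phi,e_j\rangle D\nabla g_j .$$

Write $q=(a,\theta)$, $\omega=(\eta,\xi)$ and $g=\tilde g\circ J$. Then $g$ is tame, $dg(0)=0$, the quadratic part of $g$ is $Q\circ J$, and
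$$G\circ\Phi^{-1}\circ J=(g,a).$$

### 5.5 Moser's method with fixed boundary values

On $\mathbb R^k\oplus H$ define
$$S_0(\eta,\xi)=(-\eta,\xi),\qquad S_1=\tfrac12D_\omega\nabla_\omega g(0),\qquad S_t=(1-t)S_0+tS_1 .$$
For $t\in[0,1]$, the operator $S_t$ is the identity plus a compact operator. Its form is negative definite on $\mathbb R^k$ and positive definite on $H$. If $S_t(\eta+\xi)=0$, pairing with $\xi-\eta$ gives $\langle S_t\xi,\xi\rangle=\langle S_t\eta,\eta\rangle$, so $\xi=\eta=0$. By the Fredholm alternative, every $S_t$ is invertible.

The implicit function theorem gives a smooth map $\omega_*(q)$ with $\omega_*(0)=0$ and $\nabla_\omega g(q,\omega_*(q))=0$. Put $f(q)=g(q,\omega_*(q))$. Then $f(0)=0$ and $df(0)=0$. Since $V_0$ is the radical of $Q|_V$, we have $\partial_\theta\omega_*(0)=0$ and $f(0,\theta)=O(|\theta|^3)$.

Put
$$h_0=\langle S_0\omega,\omega\rangle,\qquad h_1=g(q,\omega_*(q)+\omega)-f(q),\qquad h_t=(1-t)h_0+th_1 .$$
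Taylor's formula gives $\nabla_\omega h_t=A_t\omega$ and $h_1-h_0=\langle R\omega,\omega\rangle$, where
$$A_t=\int_0^1D_\omega\nabla_\omega h_t(q,s\omega)\,ds,\qquad R=\int_0^1(1-s)\,D_\omega\nabla_\omega(h_1-h_0)(q,s\omega)\,ds .$$
These are symmetric admissible families. Since $A_t(0,0)=2S_t$, all the $A_t$ are invertible on a common neighbourhood of the origin.

Apply Lemma 4 to $C=A_t^{-1}RA_t^{-1}$, and set $Z_t=-C'\nabla_\omega h_t$. Then
$$\partial_th_t+\langle\nabla_\omega h_t,Z_t\rangle=0,\qquad \delta_0Z_t=\delta_1Z_t=0,\qquad Z_t(q,0)=0 .$$
Let $\varphi_t$ be the flow of $Z_t$, with $q$ as a parameter. It exists for $t\in[0,1]$ near the origin. It preserves $\xi(0)$ and $\xi(1)$, and $h_1(q,\varphi_1(q,\omega))=h_0(\omega)$.

Define the local diffeomorphism
$$\Xi(q,\omega)=\Phi^{-1}J\big(q,\ \omega_*(q)+\varphi_1(q,\omega)\big).$$
It satisfies
$$G\circ\Xi=\Big(f(q)-|\eta|^2+\int_0^1\xi^2,\ a\Big),\qquad \delta_i\circ\Xi=\pm\big(\xi(i)-b_i(q)\big), \tag{5.3}$$
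where the $b_i$ are smooth and $b_i(0)=0$. Restrict to $\Xi^{-1}(B_0)$ and restore the variable $\zeta$. This proves Theorem B(a). ∎

## 6. The non-conjugate case

**Proof of Theorem B(b).** Let $\nu=0$. By (5.3), the critical points of $G$ near $0$ form the manifold $\{\Xi(a,0)\}$. On it, $b_i=\mp\delta_i$. So, up to nonzero constant factors, $b_0$ is $w(0)$ and $b_1$ is $c-w(1)$.

We first describe this manifold. Let $h_1,h_2,h_{12},h_{i12}$ now denote the fibrewise linear Hamiltonians of $X_1$, $X_2$, $[X_1,X_2]$ and $[X_i,[X_1,X_2]]$.

A covector annihilates the image of $dG(x)$ if and only if it annihilates $dG(x)B_0$. Along $x+B_0$, the numbers $w(0)$ and $c-w(1)$ are constant. Hence $x$ is critical exactly when the trajectory of $(1+\tau,\dot w)$ from $e^{w(0)X_2}x_0$ has a nonzero adjoint lift with $h_2\equiv0$ and $\int_0^1h_1=0$. Along such a lift,
$$\dot h_2=(1+\tau)h_{12},\qquad \dot h_1=-\dot w\,h_{12}.$$
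So the condition is equivalent to $h_1=h_2=h_{12}\equiv0$.

In particular, the points with $\tau=0$, $w=0$ and small $c$ are critical. Along this curve $db_0=0$ and $db_1\ne0$.

*Suppose $\dim\Delta^2_{x_0}=3$.* Then $(\Delta^2)^\perp$ is a vector bundle near $x_0$. So $\lambda(0)$ extends to a smooth family $\lambda_s\in(\Delta^2)^\perp$ over the points $e^{sX_2}x_0$.

Near the lift of $\gamma$, put $\kappa=-h_{112}/h_{212}$. The field $\vec h_1+\kappa\vec h_2$ preserves $\{h_1=h_2=h_{12}=0\}$, and $\lambda(t)$ is one of its integral curves. Let $\kappa_s(t)$ be the value of $\kappa$ along the integral curve starting at $\lambda_s$. Then
$$\tau=0,\qquad w(t)=s+\int_0^t\kappa_s,\qquad c=w(1)$$
is a smooth curve of critical points through $0$. Along it $db_0\ne0$ and $db_1=0$. Hence $db_0(0)$ and $db_1(0)$ are independent.

*Suppose $\dim\Delta^2_{x_0}=2$.* Choose constants $\beta_1,\beta_2$ such that
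$$U=[X_1,X_2]-\beta_1X_1-\beta_2X_2$$
vanishes at $x_0$. At the critical point $\Xi(a,0)$, the annihilating covector $dy^0-df(a)$ depends continuously on $a$. So the initial covector $\lambda_a$ of the corresponding lift tends to $\lambda(0)$ as $a\to0$. With $s=w(0)$,
$$0=\langle\lambda_a,U(e^{sX_2}x_0)\rangle=s\big(\langle\lambda(0),[X_2,U]\rangle+o(1)\big)=s\big(-2\ell(0)+o(1)\big).$$
Hence $s=0$ for small $a$. That is, $b_0\equiv0$.

Now replace the coordinates $a$ by $(b_0,b_1,a')$ in the first case and by $(b_1,a')$ in the second, in both source and target. Replace $y^0$ by $y^0-f(a)$. Then (5.3) restricts to the stated models. ∎

**Proof of Corollary C.** For fixed $\zeta$, the control $v$ is an affine function of $(\tau,w)$. So every critical point of $F$ near $0$ gives a critical point of $G|_{B_0}$ with the same value. The map $G|_{B_0}$ is smoothly equivalent to a model of Theorem B(b), whose critical points are given by $\xi=0$, $\eta=0$. Therefore the critical values of $F$ on a small $(\infty,2)$-neighbourhood of $0$ lie in a submanifold of codimension at least two.

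Suppose (1.1) holds, and let $\varphi$ be the first component of $\psi\circ F$. We claim that $d\varphi=0$ at $\mu(0,w)$ for every small $w\in\operatorname{Im}d_0F$.

If not, this point has arbitrarily small neighbourhoods whose intersection with $\{\varphi<0\}$ is nonempty and contractible. For $k=0$ that is impossible, since $\varphi\ge0$.

For $k\ge1$, regard $V_-\subset B_0$ as a space of controls. The Hessian is nonnegative on the Hessian-orthogonal complement of $V_-$. So the projection onto $V_-$ along this complement maps $\{\mathrm{He}_0F<0\}$ into $V_-\setminus\{0\}$. Hence no small sphere about $(0,w)$ in $V_-\times\{w\}$ is null-homotopic in $\{\varphi\circ\mu<0\}$. This is again a contradiction, and the claim follows.

The critical values of $F$ on every neighbourhood of $0$ would thus contain a piece of the hypersurface $\{\psi^{-1}(0,w)\}$. This contradicts the first paragraph. ∎
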